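# A quantum superconducting glass beyond the static approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider two orthogonal sets of Josephson-coupled wires with charging energy $K$ and coupling $E_J$, randomly frustrated by a strong magnetic field. We analyze the phase diagram without replicas and without the static ansatz. We prove that the self-overlap is invariant under imaginary-time translations in every phase, and that glassy order is present whenever the susceptibility of a self-consistent single wire exceeds $2/E_J$. For $k_BT>\sqrt{3/32}\,E_J\approx0.306E_J$ we prove the converse, which gives the exact critical line in that range. As $T\to0$, the transition lies between $K=9\pi^2E_J/32\approx2.776E_J$ and $K=4.6E_J$. The same proof gives the exact critical line of the transverse-field Sherrington–Kirkpatrick model for $T>\sqrt3/4$. It also narrows the rigorous range of that model's critical field from $[0.328,4]$ to $[1.387,2.3]$.

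## I. Introduction

Phase coherence in a Josephson junction array is weakened both by magnetic frustration and by the charging energy of small superconducting elements. Frustration can freeze the phases into a random pattern, while charging can melt this pattern even as $T\to0$. A convenient setting for this competition consists of $N$ horizontal and $N$ vertical wires with a junction at each crossing. Its classical version was studied in Ref. [1].

Kopeć and José [2] added the charging energy and calculated the boundary between the glassy and paracoherent phases. They used replicas and a static ansatz for the self-interaction of a wire, and found $k_BT_c\approx0.71E_J$ at $K=0$. At $T=0$ they obtained $K_c/E_J\approx7.12$ from perturbation theory, $7$ from a truncated charge space, and $1.1$ from a variational method. We ask where the boundary lies when these approximations are removed.

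The expected answer goes back to Bray and Moore [3]: the glass appears when the local susceptibility, computed with the full retarded self-interaction, equals the inverse coupling. Miller and Huse [4] analyzed this criterion for Ising spins, and Ye, Sachdev and Read [5] solved it for rotors with infinitely many components. The periodic quantum array was treated in Ref. [6]. The criterion tests only local stability, and it presupposes a self-overlap that depends only on time differences.

The closest rigorous work concerns the Sherrington–Kirkpatrick (SK) model with unit coupling in a transverse field $\Gamma$. It has no glassy order for $T>1$ [7], and it has glassy order at low $T$ for $\Gamma<0.328$ [8]. Manai and Warzel derived a Parisi formula for it [9], found the critical line of a modified, self-overlap-corrected model [10], and excluded order in the true model for $\Gamma>4\tanh(\Gamma/T)$ [11]. In Ref. [10] the time-translation invariance of the self-overlap and the critical line of the true model are both described as open. We know of no corresponding rigorous results for rotors.

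To measure freezing we use the gauge-invariant Edwards–Anderson parameter

$$
q_N=\frac1{N^2}\sum_{i,i'}\mathbb E\,\big|\langle e^{i(\phi_{hi}-\phi_{hi'})}\rangle\big|^2 , \tag{1}
$$

where $\langle\cdot\rangle$ and $\mathbb E$ are the thermal and disorder averages. We call the array *glassy* if $\liminf q_N>0$ and *paracoherent* if $q_N\to0$.

Section II defines the model and states the results. Section III derives exact mean-field relations that hold in every phase. Section IV obtains the phase diagram from them, and Section V gives our conclusions. The Appendix treats the transverse-field model.

## II. The model

With $z_i=e^{i\phi_{hi}}$ and $w_j=e^{i\phi_{vj}}$, the Hamiltonian of Ref. [2] is, up to a constant,

$$
H=-\frac K2\sum_i\Big(\frac{\partial^2}{\partial\phi_{hi}^2}+\frac{\partial^2}{\partial\phi_{vi}^2}\Big)-\frac{E_J}2\sum_{ij}\big(A_{ij}\bar z_iw_j+\text{c.c.}\big). \tag{2}
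$$

In the array $A_{ij}=e^{if_{ij}}/\sqrt N$. Following Ref. [2], we describe the high-field regime by independent complex Gaussian $A_{ij}$ with $\mathbb E|A_{ij}|^2=1/N$. We set $k_B=1$ and **$E_J/2=1$** unless $E_J$ is displayed. We take $K>0$ and $T=1/\beta>0$, and the limit $N\to\infty$ always comes first.

Paths belong to $L^2$ of the circle of length $\beta$, with $(f,f')=\int\bar ff'\,d\tau$. Their modes are $\hat f(n)=(e_n,f)$, where $e_n=e^{i\omega_n\tau}/\sqrt\beta$ and $\omega_n=2\pi nT$. The projection on $|n|\le d$ is $\Pi_d$. For operators, $|\cdot|$ is the Hilbert–Schmidt norm and $\|\cdot\|$ the operator norm.

Let $\mu_0$ be the normalized path measure of a free rotor, including all winding numbers. The partition function relative to free wires, and the corresponding pressure, are

$$
Z=\int e^{S}d\mu_0^{\otimes2N},\qquad S=2\,\mathrm{Re}\sum_{ij}A_{ij}(z_i,w_j),\qquad p_N=\frac{\mathbb E\ln Z}{2N}.
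$$

The self-overlap, and the overlap with a second (primed) replica, are

$$
Q_h=\frac1N\sum_i|z_i)(z_i|,\qquad R_h=\frac1N\sum_i|z_i)(z_i'| .
$$

We define $Q_v,R_v$ likewise and write $\mathbf Q=(Q_h,Q_v)$. Then $\mathbb E\langle|R_h|^2\rangle=\mathbb E\langle|R_v|^2\rangle=\beta^2q_N$, and

$$
\mathbb E\,e^S=e^{N\,\mathrm{tr}\,Q_hQ_v},\qquad \mathbb E\,SS'=2N\,\mathrm{Re}\,\mathrm{tr}\,R_vR_h^\dagger . \tag{3}
$$

For a single wire with Hermitian self-interaction $y$, put

$$
d\mu_y=e^{(z,yz)-\Lambda(y)}d\mu_0,\qquad G[y]=\int|z)(z|\,d\mu_y,\qquad P(y)=\Lambda(y)-\tfrac12|y|^2 .
$$

Here $\Lambda$ normalizes $\mu_y$. It is convex, with gradient $G$.

We call $y$ *ferromagnetic* if its kernel is a continuous, even, nonnegative function of $\tau-\tau'$. Its eigenvalues are denoted by $y_n$, and $\chi[y]=\int_0^\beta G[y](\tau)d\tau$. We shall see that the iteration

$$
Q^{(0)}=0,\qquad Q^{(k+1)}=G[Q^{(k)}] \tag{4}
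$$

increases to a solution $Q_*=G[Q_*]$. Write $\chi_*=\chi[Q_*]$, and let $g(t)=(t-\sqrt{t^2-4})/2$.

**Result 1.** *For all $T$ and $K$, every subsequential limit of the law of $\mathbf Q$ is carried by pairs of ferromagnetic kernels. In particular, the self-overlap depends only on time differences.*

**Result 2.** *The array is glassy if $\chi_*>1$. It is also glassy if*

$$
T\sum_{n\in\mathbb Z}g\big(2+\omega_n^2/K\big)<1 . \tag{5}
$$

**Result 3.** *Suppose that (a) $\chi_*<1$ and $T>\sqrt{3/8}$, or that (b) $\chi[0]\le1/2.3$. Then the array is paracoherent, $Q_h$ and $Q_v$ converge in probability to $Q_*$, and $p_N\to P(Q_*)$. Condition (b) holds at every temperature when $K\ge4.6E_J$.*

## III. Disorder average and mean-field formulation

### A. Bound on the dynamic fluctuations

Let $u\in\mathbb C^{2N}$ be a unit vector, possibly depending on $A$. Let $B$ be its scalar product with the vector $(z_1,\dots,w_N)$, and put $c_n(u)=\langle|\hat B(n)|^2\rangle$. By invariance under $\tau\to-\tau$, the real and imaginary parts of $B$ contribute additively. The Lehmann representation gives

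$$
c_n=\int\frac{\kappa(d\nu)}{\nu^2+\omega_n^2}\quad(n\ne0),\qquad c_0\ge\int\frac{\kappa(d\nu)}{\nu^2}.
$$

The total mass of the positive measure $\kappa$ is the double commutator $K\langle|\nabla B|^2\rangle=K$. Jensen's inequality for the concave function $t/(1+\omega_n^2t)$, with $t=\nu^{-2}$, yields

$$
c_n\le\Big(\frac1{c_0}+\frac{\omega_n^2}K\Big)^{-1}\le\frac K{\omega_n^2}. \tag{6}
$$

Taking for $u$ the normalized configuration of the other replica at time $\tau$, and summing over $n\neq0$, we find

$$
\big\langle|R(1-\Pi_0)|^2\big\rangle\le\frac{K\beta^3}{12N} \tag{7}
$$

for $R=R_h,R_v$ and their adjoints. This also holds with one wire removed.

Equation (6) further gives $\langle\mathrm{tr}\,Q_h(1-\Pi_d)\rangle\le\sum_{|n|>d}K/\omega_n^2$, and the same for $Q_v$. Both operators are positive with trace $\beta$, so the laws of $\mathbf Q$ under $\mathbb E\langle\cdot\rangle$ are tight in Hilbert–Schmidt norm. We fix a subsequence with limit law $\pi$ and pass to further subsequences when needed.

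### B. Reduction to one wire

Remove the wire $z_1$ and denote the remaining thermal average by $\langle\cdot\rangle_c$. With $A_1$ the first row of $A$, the ratio of the two partition functions is

$$
W(A_1)=\Big\langle\int e^{2\,\mathrm{Re}(z,h')}d\mu_0(z)\Big\rangle_c\ge1,\qquad h'=\sum_jA_{1j}w'_j .
$$

Its average over $A_1$ is at most $e^{\beta^2}$. Shifting the Gaussian variables $A_{1j}$ by $d_j(z)=(w_j,z)/N$ gives the identity

$$
\mathbb E\langle f(z_1,\mathbf Q)\rangle=\mathbb E\Big\langle\int f(z,\mathbf Q)\,e^{(z,Q_vz)}\Psi_N(z)\,d\mu_0(z)\Big\rangle_c, \tag{8}
$$

where $\Psi_N(z)=\mathbb E_{A_1}[1/W(A_1+d(z))]$. The dependence of $\mathbf Q$ on $z$ is $O(1/N)$.

The shift changes $h'$ by $R_v^\dagger z$, so it changes the exponent in $W$ by at most $2\beta^2$. The field $h'$ is Gaussian with covariance of trace $\beta$, so the exponential moments of $\|h'\|$ are bounded uniformly in $N$. Therefore, for $\|z\|,\|\tilde z\|\le\sqrt\beta$,

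$$
e^{-3\beta^2}\le\Psi_N\le1,\qquad|\Psi_N(z)-\Psi_N(\tilde z)|\le C_\beta\big\langle\|R_v^\dagger(z-\tilde z)\|\big\rangle_c , \tag{9}
$$

where the average is over the primed replica.

By (7) and (9) we may replace $\Psi_N(z)$ by $\Psi_N(\Pi_0z)$. These functions of $\hat z(0)$ are uniformly Lipschitz and lie in a fixed compact convex set. Take their joint limit in law with $\mathbf Q$ and condition on $\mathbf Q$. Equation (8) then shows that the limiting conditional law of $z_1$ is proportional to $e^{(z,Q_vz)}\Psi(\hat z(0))\,d\mu_0$, with $e^{-3\beta^2}\le\Psi\le1$.

By permutation symmetry, the conditional mean of $|z_1)(z_1|$ is $Q_h$. The same argument applies to a vertical wire. Thus, $\pi$-almost surely,

$$
Q_h=G_\Psi[Q_v],\qquad Q_v=G_{\Psi'}[Q_h]. \tag{10}
$$

Here $G_\Psi$ is $G$ with $\mu_0$ reweighted by $\Psi(\hat z(0))$. The functions $\Psi,\Psi'$ may depend on $\mathbf Q$. They contain the entire effect of glassy order.

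Suppose now that $q_N\to0$ along the subsequence. The two-replica measure of the full system has density at least $W^{-2}$ relative to that of the cavity system, and $\mathbb E_{A_1}W^{-2}\ge e^{-2\beta^2}$. Hence $\mathbb E\langle|R_v|^2\rangle_c\to0$, and by (9) the functions $\Psi,\Psi'$ are constant. Convexity of $\Lambda$ gives

$$
0\le\mathrm{tr}\,(G[Q_v]-G[Q_h])(Q_v-Q_h)=-|Q_h-Q_v|^2 .
$$

Consequently,

$$
q_N\to0\quad\Longrightarrow\quad Q_h=Q_v=G[Q_h]. \tag{11}
$$

### C. Invariance in imaginary time

We now prove Result 1, with no assumption on $q_N$. The argument combines reflection positivity [12] with unique continuation, in the spirit of Lopes's symmetry method for variational problems [13].

*Analyticity.* Fix a solution $\mathbf Q$ of (10) and hold $\Psi,\Psi'$ fixed. The right-hand sides of (10) define a real-analytic map $\mathcal G$ on pairs of Hermitian Hilbert–Schmidt operators. Its derivative is compact, because its blocks are covariance operators of the bounded random vector $|z)(z|$. Since $\hat z(0)$ is unchanged by the time translations $U_s$, the map $\mathcal G$ commutes with them. So $U_s\mathbf Q$ is a continuous curve of fixed points.

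Let $\boldsymbol\Pi$ act on each component as $X\mapsto\Pi_dX\Pi_d$. For large $d$, compactness gives $\|(1-\boldsymbol\Pi)D\mathcal G(\mathbf Q)\|<1$. By the analytic implicit function theorem, every fixed point $\mathbf X$ near $\mathbf Q$ is one and the same analytic function of $\boldsymbol\Pi\mathbf X$. But $\boldsymbol\Pi U_s\mathbf Q$ is a trigonometric polynomial in $s$. Hence the orbit $s\mapsto U_s\mathbf Q$ is analytic near $s=0$, and by translation it is analytic everywhere.

*Unique continuation.* Let $I=(0,\beta/2)$, and let $\mathbf Q_+$ be the restriction of the kernels to $I\times I$. Suppose that $\mathbf X$ has an analytic orbit and $\mathbf X_+=0$. Pair $U_s\mathbf X$ with a test kernel compactly supported in $I\times I$. The result vanishes for small $s$, hence for all $s$. The translates of $I\times I$ cover the torus up to a null set, so $\mathbf X=0$.

Applying this to differences, we see that $\mathbf Q_+$ determines $\mathbf Q$ on a set of full $\pi$-measure. An injective Borel map has a Borel inverse, so every Borel function of $\mathbf Q$ is almost surely a Borel function of $\mathbf Q_+$.

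*Reflection.* Let $\vartheta$ be the reflection $\tau\to-\tau$, which preserves $\pi$. Given all phases at times $0$ and $\beta/2$, the two halves of the path integral are independent mirror copies. Hence

$$
\int f\big((\vartheta\mathbf Q)_+\big)f(\mathbf Q_+)\,d\pi\ge0
$$

for bounded continuous real $f$. By approximation in $L^2$, this holds for bounded Borel $f$ as well.

We may now choose $f(\mathbf Q_+)$ to be any continuous linear functional of $\mathbf Q-\vartheta\mathbf Q$. The left side is then $-\int f^2d\pi$, so $\mathbf Q=\vartheta\mathbf Q$ almost surely. The same holds for reflections about a countable dense set of times. Therefore $Q_h$ and $Q_v$ are even functions of $\tau-\tau'$. They are real because they are Hermitian, and continuous by (10).

*Positivity.* Apply reflection positivity to the observable $f(\mathbf Q_+)(\varphi,z_i)$, with $\varphi$ real and supported in $I$, and average over $i$. In the limit,

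$$
\int d\pi\,f(\mathbf Q_+)^2\iint\varphi(\tau)Q_h(\tau+\tau')\varphi(\tau')\,d\tau\,d\tau'\ge0 .
$$

Since $f$ is arbitrary, $Q_h(\tau+\tau')$ is almost surely a positive semidefinite kernel on $I$. By Widder's theorem [14], a continuous function with this property is the two-sided Laplace transform of a positive measure. Together with $Q_h(\beta-\tau)=Q_h(\tau)$, this gives

$$
Q_h(\tau)=C+\int_{\nu>0}\frac{\cosh\nu(\beta/2-\tau)}{2\nu\sinh(\beta\nu/2)}\,\kappa_h(d\nu),\qquad C\ge0,\quad\kappa_h\ge0 . \tag{12}
$$

The same holds for $Q_v$, which proves Result 1.

In terms of eigenvalues, (12) says that $Q_{h,n}=F_h(\omega_n^2)$ for $n\ne0$ and $Q_{h,0}\ge F_h(0)$. Here $F_h(x)=\int\kappa_h(d\nu)/(x+\nu^2)$ is a Stieltjes function.

### D. Constraint from the spectrum of the couplings

Let $\mathcal A=\begin{pmatrix}0&A\\A^\dagger&0\end{pmatrix}$. We use two standard facts [15]. First, $\|\mathcal A\|\to2$ in every $L^p$. Second, the normalized traces of $\mathcal A^l$ tend to the moments $M_l$ of the semicircle density $\rho$ on $[-2,2]$, whose Stieltjes transform is $g$.

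Put $x_m=N^{-1/2}(\hat z_i(m))_i$ and $v_m=N^{-1/2}(\hat w_j(m))_j$, and regard them as vectors in the two blocks of $\mathbb C^{2N}$. Then $S=2N\,\mathrm{Re}\sum_mx_m^\dagger\mathcal Av_m$. Fix $n$, and assume that either $n\neq0$ or $q_N\to0$. Set

$$
\zeta=x_n+v_n,\qquad\alpha_k=x_n^\dagger\mathcal A^k\zeta,\qquad\gamma_k=v_n^\dagger\mathcal A^k\zeta .
$$

In $\mathbb E\langle f(\mathbf Q)\alpha_{k+1}\rangle$, integrate by parts in the leftmost factor of $\mathcal A$. This replaces $\alpha_{k+1}$ by

$$
\sum_m\Big[(x_n^\dagger x_m)\,v_m^\dagger-(x_n^\dagger x'_m)\,v_m'^\dagger\Big]\mathcal A^k\zeta+\sum_{l<k}\frac{\mathrm{tr}\,\mathcal A^l}{2N}\,\alpha_{k-1-l}.
$$

The primed term vanishes in the limit, by (7) or by $q_N\to0$. The unprimed terms with $m\neq n$ vanish by Result 1. In both cases the sum over $m$ is controlled by the Cauchy–Schwarz inequality and $\sum_m\|v_m\|^2=\beta$.

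From now on let $\alpha_k,\gamma_k$ denote the limiting conditional means given $\mathbf Q$, and write $a=Q_{h,n}$, $b=Q_{v,n}$. Then

$$
\alpha_0=a,\qquad\alpha_{k+1}=a\gamma_k+\sum_{l<k}M_l\,\alpha_{k-1-l},
$$

and symmetrically for $\gamma_k$. Both sequences are $O(2^k)$, so $\alpha(t)=\sum_k\alpha_kt^{-k-1}$ and the analogous $\gamma(t)$ converge for $t>2$. Since $t-g=1/g$, the recursions become $\alpha=ga(1+\gamma)$ and $\gamma=gb(1+\alpha)$. Thus

$$
(1-g^2ab)\,\alpha=ga(1+gb). \tag{13}
$$

For $t>2$, the function $g(t)$ takes every value in $(0,1)$. If $ab>1$, the left side of (13) would vanish at a point where the right side is positive. Hence, almost surely,

$$
Q_{h,n}Q_{v,n}\le1\quad\text{for all }n\ne0,\text{ and also for }n=0\text{ if }q_N\to0. \tag{14}
$$

## IV. Calculation of the phase diagram

### A. The self-consistency equation

We use the following inequalities for classical plane rotors with ferromagnetic pair couplings and no field.

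- For integer vectors $m$, the variables $\cos(m\cdot\phi)$ have nonnegative means and covariances [16].
- The moments of the variables $\cos\phi_a$ are at most their Wick sums [17].
- The covariance of $\cos\phi_a\cos\phi_b$ with $\sin\phi_c\sin\phi_d$ is nonpositive [18].

They apply to $\mu_y$ for ferromagnetic $y$, because $\mu_y$ is the Trotter limit of such systems with nearest-neighbor coupling $1/(K\Delta\tau)$. Writing $G_{ab}=G[y](\tau_a-\tau_b)$, they give

$$
0\le\mathrm{Cov}\big(\cos(\phi_a-\phi_b),\cos(\phi_c-\phi_d)\big)\le\tfrac12(G_{ac}G_{bd}+G_{ad}G_{bc}). \tag{15}
$$

So $G[y]$ is ferromagnetic, increases pointwise with $y$, and decreases with $K$. Its operator norm is $\chi[y]$. We need three further consequences:

$$
\mathrm{Var}_{\mu_y}(z,\delta z)\le\chi[y]^2|\delta|^2\qquad(\delta\text{ real and symmetric}), \tag{16}
$$

$$
1/\chi[y+\delta]\ge1/\chi[y]-\delta_0\qquad(\delta\text{ ferromagnetic}), \tag{17}
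$$

$$
\int e^{2\,\mathrm{Re}(h,z)}d\mu_y\le e^{\chi[y]\|h\|^2}. \tag{18}
$$

For (16), let $\tilde\delta$ be the pointwise modulus of $\delta$. The two sides of (15) bound the variance by $\mathrm{tr}\,\tilde\delta G\tilde\delta G\le\chi^2|\delta|^2$. For (17), integrate the inequality $d\chi[y+s\delta]/ds\le\chi^2\delta_0$, which follows from (15). For (18), all moments of $z$ and $\bar z$ are nonnegative, so replacing $h$ by its modulus can only increase the integral. The Wick bound then applies.

By monotonicity, the iteration (4) increases to the smallest ferromagnetic solution $Q_*$. *Any ferromagnetic solution of $Q=G[Q]$ with $Q_0\le1$ equals $Q_*$.* Indeed, apply (17) with $y=Q_*$ and $\delta=Q-Q_*$. It gives $\delta_0/(\chi_*Q_0)\le\delta_0$. If $\delta\ne0$, then $\delta_0>0$ and $\chi_*Q_0<1$, which is a contradiction.

The function $Q_*$ decreases pointwise with $K$. The quadratic variation of the paths gives $1-Q_*(\tau)=K\tau/2+o(\tau)$ as $\tau\downarrow0$, so different $K$ give different $Q_*$. Thus $\chi_*$ is strictly decreasing in $K$. With

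$$
K_*(T)=\inf\{K>0:\chi_*\le1\}, \tag{19}
$$

we have $\chi_*>1$ for $K<K_*$ and $\chi_*<1$ for $K>K_*$.

### B. The glassy region

Suppose that the array is not glassy, so that $q_N\to0$ along a subsequence. By (11), (12) and (14), $Q_h=Q_v$ is a ferromagnetic solution whose zero mode is at most 1. It therefore equals $Q_*$, and $\chi_*\le1$. This proves the first part of Result 2.

For the second part we use a sum rule, in the manner of Dyson, Lieb and Simon [19]. Let $a_n\in(0,1]$ be the eigenvalues of $Q_*$. Equation (13) becomes $\alpha=\gamma=ga_n/(1-ga_n)$. Let $u$ run over the eigenvectors of $\mathcal A$, with eigenvalues $\lambda_u$. Stieltjes inversion gives the weak limit

$$
\frac1{2N}\,\mathbb E\sum_uc_n(u)\,\delta(\lambda-\lambda_u)\longrightarrow\frac{\rho(\lambda)}{a_n+1/a_n-\lambda}.
$$

The middle expression in (6) is concave in $c_0$. So (6) survives averaging over the disorder and over the eigenvectors with $|\lambda_u|<\epsilon$. Letting $N\to\infty$ and then $\epsilon\to0$, we obtain

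$$
a_n+\frac1{a_n}\ge a_0+\frac1{a_0}+\frac{\omega_n^2}K\ge2+\frac{\omega_n^2}K .
$$

Since $a_n\le1$, this means $a_n\le g(2+\omega_n^2/K)$. But $\sum_na_n=\mathrm{tr}\,Q_*=\beta$, which is incompatible with (5). Result 2 follows.

The summand in (5) decreases with $|n|$. Comparing the sum with an integral, and substituting $\omega=2\sqrt K\sinh(\theta/2)$, bounds the left side by $T+4\sqrt K/3\pi$. The array is therefore glassy whenever

$$
k_BT<\frac{E_J}2\left(1-\sqrt{\frac{32K}{9\pi^2E_J}}\right). \tag{20}
$$

The endpoint, $K=9\pi^2/16$ in our units, is the critical coupling found for infinite-component rotors in Ref. [5]. Here it is a rigorous bound for two components.

### C. Matching bounds on the free energy

We next show that the conclusions of Result 3 follow from one condition on a single wire:

$$
\chi_*<1,\ \text{ and }Q_*\text{ is the unique maximizer of }P\text{ among ferromagnetic }y\text{ with }y_0\le2. \tag{21}
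$$

We use Gaussian concentration: $\ln Z$ deviates from its mean by more than $Nt$ with probability at most $2e^{-Nt^2/4\beta^2}$.

*Lower bound.* This step needs only $\chi_*<1$. It uses the second-moment method [20] with a constrained self-overlap. Reference [10] applies that method around the free measure, whereas we apply it around $\mu_*=\mu_{Q_*}$.

Let $\mathcal B_*$ be the event that $Q_h$ and $Q_v$ both lie within $\epsilon$ of $Q_*$, and put

$$
\tilde Z=\int_{\mathcal B_*}e^{S-N\,\mathrm{tr}\,Q_hQ_v}\,d\mu_*^{\otimes2N}.
$$

The contribution of $\mathcal B_*$ to $Z$ equals $\tilde Ze^{2NP(Q_*)}$ up to a factor $e^{\pm N\epsilon^2}$. By the law of large numbers, $\mathbb E\tilde Z\to1$. We claim that for each $\eta>0$, all sufficiently small $\epsilon$, and large $N$,

$$
\int_{|Q_h-Q_*|,\,|Q_h'-Q_*|\le\epsilon}e^{N|R_h|^2/\chi_*^2}\,d\mu_*^{\otimes N}(z)\,d\mu_*^{\otimes N}(z')\le e^{\eta N}. \tag{22}
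$$

To see this, note first that on this domain

$$
|R_h(1-\Pi_d)|^2\le\|Q_h\|\,\mathrm{tr}\,Q'_h(1-\Pi_d)\le\beta\big[\mathrm{tr}\,Q_*(1-\Pi_d)+\epsilon\sqrt{2d+1}\big],
$$

and likewise for $R_h^\dagger$. Choose $d$ large and then $\epsilon$ small. At a cost $e^{\eta N/2}$ we may replace $R_h$ by $\Pi_dR_h\Pi_d$, and $\chi_*^{-2}$ by $\lambda=[\chi_*(\chi_*+2\epsilon)]^{-1}$.

Now linearize the square with a standard complex Gaussian matrix $\Xi$ of size $2d+1$. The path $z_i'$ then feels the field $\sqrt{\lambda/N}\,\Xi^\dagger z_i$. By (18), the integral over $z'$ is at most $\exp[\lambda\chi_*(\chi_*+\epsilon)|\Xi|^2]$. The mean of this quantity is finite and independent of $N$, which proves (22).

By (3), $\mathbb E\,SS'\le N(|R_h|^2+|R_v|^2)$. Hence $\mathbb E\tilde Z^2\le e^{2\eta N}$. The Paley–Zygmund inequality shows that $\tilde Z\ge1/4$ with probability at least a constant times $e^{-2\eta N}$. Comparing with the concentration bound and letting $\eta,\epsilon\to0$, we get

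$$
\liminf p_N\ge P(Q_*). \tag{23}
$$

*Upper bound.* At low temperature the annealed average can be dominated by rare couplings, even in a paramagnetic phase [7,11]. We avoid them by using Section III.

Take a point of the support of $\pi$ that satisfies (12) and (14). Denote the eigenvalues of its two components by $a_n,b_n$. Put $\theta_n=\sqrt{a_nb_n}$ and define a trial kernel by

$$
y_n=\theta_n\quad(n\ne0),\qquad y_0=\min(\theta_0,2).
$$

We first check that $y$ is ferromagnetic. It is continuous because $\sum_n\theta_n\le\beta$. Stieltjes functions are exactly the functions that are analytic off $(-\infty,0]$, are nonnegative on $(0,\infty)$, and map the upper half-plane into the closed lower one [21]. So $\sqrt{F_hF_v}$ is a Stieltjes function, and the kernel with eigenvalues $\theta_n$ has the form (12). This settles the case $\theta_0\le2$.

If $\theta_0>2$, then $y$ differs from that kernel by a constant, so its minimum is still at $\tau=\beta/2$. The $\theta_n$ decrease for $n\geq1$, and $\theta_1\le1$ by (14). Therefore

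$$
\beta\,y(\beta/2)=2-2(\theta_1-\theta_2+\cdots)\ge2-2\theta_1\ge0 .
$$

Now let $\mathcal B$ be the open $\epsilon$-ball around the chosen point, and $Z_{\mathcal B}$ its contribution to $Z$. Since $\pi(\mathcal B)>0$, the ratio $Z/Z_{\mathcal B}$ is bounded with probability bounded away from zero. Markov's inequality and concentration then give

$$
\mathbb E\ln Z\le\ln\mathbb E\big[Z_{\mathcal B}\,;\ \|A\|\le2+\epsilon\big]+o(N).
$$

In the next two paragraphs we omit terms in the exponent that are $N$ times a quantity vanishing with $\epsilon$.

On $\mathcal B$, and for $\|A\|\le2+\epsilon$, the static part $S_0=2N\,\mathrm{Re}\,x_0^\dagger\mathcal Av_0$ of the action is at most $4N\theta_0$. Choose $\lambda\in[0,1)$ with $(1-\lambda)\theta_0=y_0$, and use $S\le S-\lambda S_0+4N\lambda\theta_0$. The Gaussian average then produces the exponent

$$
N\Big[\sum_{n\ne0}\theta_n^2+(1-\lambda)^2\theta_0^2+4\lambda\theta_0\Big]=N\sum_n(2y_n\theta_n-y_n^2).
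$$

The exponential Chebyshev inequality gives $\ln\mu_0^{\otimes2N}(\mathcal B)\le N[2\Lambda(y)-\sum_ny_n(a_n+b_n)]$. Adding the two exponents and letting $\epsilon\to0$, we find along the subsequence

$$
\limsup p_N\le P(y)-\tfrac12\sum_ny_n\big(\sqrt{a_n}-\sqrt{b_n}\big)^2. \tag{24}
$$

*Consequences.* Under (21), the bounds (23) and (24) force $y=Q_*$. All eigenvalues of $Q_*$ are positive, so they also force $a_n=b_n$. Since $y_0=\chi_*<2$, we have $y_0=\theta_0$. Every limit law is therefore concentrated at $(Q_*,Q_*)$, and $p_N\to P(Q_*)$.

It remains to show that $q_N\to0$. Fix $t>0$. Consider the part of $Z^2$ in which both replicas lie in $\mathcal B_*$ and $|R_h|^2+|R_v|^2>t$. By (22), its mean is at most

$$
\exp\big\{N\big[4P(Q_*)+2\epsilon^2+2\eta-t(\chi_*^{-2}-1)\big]\big\}.
$$

On the other hand, $Z^2\ge e^{N[4P(Q_*)-\eta]}$ with probability tending to one. For small $\eta$ and $\epsilon$ the ratio tends to zero in probability. The thermal weight of $\mathcal B_*$ tends to one and $t$ is arbitrary, so $q_N\to0$.

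### D. Semiclassical and intermediate regime

Let $\delta$ be a real even function of $\tau-\tau'$, so that $\delta_n=\delta_{-n}$. Since $\sum_n|\hat z(n)|^2=\beta$, the variable $(z,\delta z)=\sum_n\delta_n|\hat z(n)|^2$ lies in an interval of length $\beta\sup_{n,m}|\delta_n-\delta_m|$.

For $n\ne0$, the Cauchy–Schwarz inequality gives $(\delta_0-\delta_n)^2\le\frac32(\delta_0^2+2\delta_n^2)\le\frac32|\delta|^2$. For $n,m\neq0$ we have $(\delta_n-\delta_m)^2\le|\delta|^2$. A variance is at most one quarter of the squared range, so for every $y$

$$
\mathrm{Var}_{\mu_y}(z,\delta z)\le\tfrac38\beta^2|\delta|^2 . \tag{25}
$$

The second derivative of $P$ in the direction $\delta$ is this variance minus $|\delta|^2$. For $T>\sqrt{3/8}$, the function $P$ is therefore strictly concave on such kernels, and its stationary point $Q_*$ is the unique maximizer. Thus (21) holds, which proves Result 3(a).

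Combining this with Result 2 gives the exact boundary. **For $k_BT>\sqrt{3/32}\,E_J$, the array is glassy for $K<K_*(T)$ and paracoherent for $K>K_*(T)$.**

The line is easily expanded at small $K$. Since $0\le Q_*(\tau)\le1$, we have $\chi[0]\le\chi_*\le\chi[\mathbf 1]$, where $\mathbf 1$ is the constant kernel. Put $Y=\beta-|\hat z(0)|^2\geq0$, and let $\langle\cdot\rangle_0$ be the average under $\mu_0$. Then $\chi[0]=\beta-\langle Y\rangle_0$, while

$$
\chi[\mathbf 1]=\beta-\frac{\langle Ye^{-\beta Y}\rangle_0}{\langle e^{-\beta Y}\rangle_0}\le\beta-\langle Y\rangle_0+\beta\langle Y^2\rangle_0 .
$$

Nonzero windings have exponentially small weight as $K\to0$. The Brownian-bridge variance $K\tau(\beta-\tau)/\beta$ gives $\langle Y\rangle_0=K\beta^2/12+O(K^2)$ and $\langle Y^2\rangle_0=O(K^2)$. Hence

$$
k_BT_c=\frac{E_J}2-\frac K{12}+O(K^2/E_J). \tag{26}
$$

### E. Quantum regime

Assume that $1/\chi[0]\ge2.3$, and let $r=0.59$, so that $r+1/r<2.3$. By (17), a ferromagnetic $y$ with $y_0\le r$ has $\chi[y]\le r$. Induction in (4) gives $\chi_*\le r<1$.

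Let $y$ be ferromagnetic with $y_0\le2$, and put $\delta=y-Q_*$. For $0\le s\le1$, the kernel $Q_*+s\delta$ is ferromagnetic, and its zero mode is at most $r+s(2-r)$. With $x=r(2-r)<1$, inequality (17) gives

$$
\chi[Q_*+s\delta]\le\frac r{1-sx}.
$$

Taylor's formula and (16) now yield

$$
P(y)-P(Q_*)\le|\delta|^2\int_0^1(1-s)\Big[\frac{r^2}{(1-sx)^2}-1\Big]ds
=|\delta|^2\Big[\frac{-2\ln(1-r)-x}{(2-r)^2}-\frac12\Big].
$$

The last bracket is less than $(1.784-0.8319)/1.9881-0.5<-0.02$. So (21) holds, with no restriction on $T$.

Finally, the free rotor has

$$
\chi[0]=\frac4K\,\frac{\sum_me^{-\beta Km^2/2}(1-4m^2)^{-1}}{\sum_me^{-\beta Km^2/2}}\le\frac4K .
$$

Thus $K\ge9.2$, that is $K\ge4.6E_J$, suffices. This completes the proof of Result 3.

## V. Conclusions

We have determined the critical line of the quantum wire array from its classical endpoint down to about 61% of the classical critical temperature. The line is given by a monotone single-wire iteration that keeps all Matsubara frequencies and winding numbers. At every temperature the array is glassy for $K<K_*(T)$ and paracoherent for $K\ge4.6E_J$. In the paracoherent regions covered by Result 3 we also have the exact free energy. As $T\to0$, any boundary between the two phases lies in the range

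$$
\frac{9\pi^2}{32}\le\frac{K_c}{E_J}\le4.6 .
$$

For the Hamiltonian (2), this excludes all three zero-temperature estimates of Ref. [2]. Equation (26) gives the classical value $k_BT_c=E_J/2$, in agreement with Ref. [1], in place of $0.71E_J$. Equation (20) confirms the view of Kopeć and José that the low-temperature reentrance of their variational calculation is an artifact.

The phase diagram is not completely settled. We have not decided the strip $K_*(T)<K<4.6E_J$ for $k_BT\le\sqrt{3/32}\,E_J$, nor the behavior on the line $K=K_*(T)$ itself. In that strip, (16) shows that $Q_*$ is still a strict local maximizer of $P$ among ferromagnetic kernels. By Section IV C, a glass there would need a self-overlap at a finite distance from $Q_*$. We expect that no such first-order transition occurs, but we have not proved this.

## Appendix: The transverse-field SK model

Consider

$$
H=-\frac12\sum_{ij}A_{ij}\sigma_i^z\sigma_j^z-\Gamma\sum_i\sigma^x_i ,\qquad\Gamma>0,
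$$

with $A$ from the Gaussian orthogonal ensemble with off-diagonal variance $1/N$. Now $\mu_0$ is the measure of free $\pm1$-valued paths, and $S=\frac12\sum_{ij} A_{ij}(\sigma_i,\sigma_j)$. There is one self-overlap $Q$ and one replica overlap $R$. Define

$$
d\mu_y\propto e^{(\sigma,y\sigma)/2}d\mu_0,\qquad\Lambda(y)=2\ln\int e^{(\sigma,y\sigma)/2}d\mu_0,\qquad p_N=\frac2N\mathbb E\ln Z ,
$$

and define $G$, $P$, $Q_*$ and $\chi_*$ as before. The proof needs only the following changes.

1. In Section III A, the double commutator is $4\Gamma\sum_i|u_i|^2\langle\sigma^x_i\rangle\le4\Gamma$. The bound (6) increases with $K$, so it holds with $K=4\Gamma$.

2. In Section III B, the weight of the removed spin is $e^{(\sigma,h')}$, and the Gaussian shift produces $e^{(\sigma,Q\sigma)/2}$. Equation (10) becomes $Q=G_\Psi[Q]$. Section III C is unchanged.

3. In Section III D, take $\mathcal A=A$ and $\alpha_k=x_n^\dagger A^kx_n$. The additional contraction for a symmetric matrix is $O(1/N)$. One finds $\alpha=gQ_n(1+\alpha)$, so (14) becomes $Q_n\le1$.

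4. The Griffiths and Lebowitz inequalities [16,17] give (15) for $\mathrm{Cov}(\sigma_a\sigma_b,\sigma_c\sigma_d)$, without the factor $\frac12$. The second derivative of $\Lambda$ is now $\frac12\mathrm{Var}(\sigma,\delta\sigma)$. It obeys (16), and (17) is unchanged. Newman's inequality [17] replaces (18) by $\int e^{(h,\sigma)}d\mu_y\le e^{\chi[y]\|h\|^2/2}$.

5. In Section IV C, we have $\mathbb E\,SS'=N|R|^2/2$. The exponent in (22) is halved and $\Xi$ is real. In the upper bound, $\theta_n=Q_n$ and $S_0\le N\theta_0$. Both exponents leading to (24) are divided by four, which gives $\limsup p_N\le P(y)$.

6. By (25), the second derivative of $\Lambda$ is at most $\frac3{16}\beta^2|\delta|^2$. The free susceptibility is $\chi[0]=\tanh(\beta\Gamma)/\Gamma$.

It follows that every limiting self-overlap is invariant under time translations, for all $T$ and $\Gamma$. This is the symmetry conjectured in Refs. [9,10].

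The model is glassy if $\chi_*>1$, and also if $T+8\sqrt\Gamma/3\pi<1$. It is paramagnetic, with $p_N\to P(Q_*)$, if $\Gamma\ge2.3\tanh(\beta\Gamma)$, or if $\chi_*<1$ and $T>\sqrt3/4$. The comparison with earlier rigorous work is as follows.

| | Earlier | This work |
|---|---|---|
| Glass as $T\to0$ | $\Gamma<0.328$ [8] | $\Gamma<9\pi^2/64=1.387\ldots$ |
| Paramagnet at all $T$ | $\Gamma>4$ [11] | $\Gamma\ge2.3$ |
| Critical line for $\Gamma>0$ | open [10] | exact for $T>\sqrt3/4$ |

Nonrigorous estimates place the zero-temperature transition near $\Gamma=1.5$ [4,8].
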